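# ALLOCATING SCIENTIFIC CREDIT REVISITED: THE LIMITS OF THE MATTHEW EFFECT

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the project game of Kleinberg and Oren, in which researchers choose projects and those who succeed divide the credit in proportion to personal weights. When researchers differ only in overall ability, suitable weights make the social optimum an equilibrium. The case of arbitrary success probabilities was left open. We settle it in the negative: No weights keep the gains from deviating within any constant factor, even with two projects, and re-weighting projects as well does not suffice in general. If success probabilities are at most $p$, the best factor that a ranking of researchers can guarantee is exactly $1/(1-p)$. Yet unequal credit still helps. In almost every instance, exponential weights induce a unique equilibrium with at least two thirds of optimal welfare, whereas equal credit guarantees only one half.

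## 1 Introduction

Researchers choose problems partly for the credit that solving them brings, so the rules for dividing credit determine the division of labor (Kitcher (1990), Strevens (2003)). Equal division gets it wrong. A researcher who joins a crowded project is rewarded for discoveries that others would have made anyway. In practice credit is unequal: When several people make the same discovery, most of it goes to the best known. This is Merton's (1968) "Matthew effect."

Kleinberg and Oren (2011, hereinafter KO) show that such inequality can be efficient. In their model, each player has a weight, and the players who succeed at a project share its value pro rata. If players are identical, or differ only in an ability that scales all their success probabilities, then suitable weights make the social optimum an equilibrium. So does a suitable re-weighting of the projects.

But researchers specialize. KO therefore also consider arbitrary success probabilities, one for each player and project. They show that re-weighting projects can then fail, and they leave the case of player weights open. To our knowledge, it has remained open. Can player weights always make the optimum an equilibrium? If not, what can they achieve?

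Our first set of results answers the first question. For every $\alpha\ge1$, there is an instance with two projects in which, whatever the weights, some player can multiply her payoff by more than $\alpha$ by leaving the unique optimum (Proposition 1). This holds for every sharing rule under which adding a co-discoverer never raises anyone else's share. A second construction defeats a designer who re-weights players and projects together (Proposition 2).

Our second set of results measures the failure in terms of the largest success probability $\bar p$. Some ranking of the players always limits the gain from deviating to a factor of $1/(1-\bar p)$, and exponentially decreasing weights come arbitrarily close to that (Proposition 3). For rankings, this factor is exactly optimal. General weights can at best halve its excess over one (Proposition 4).

Our third result concerns exact equilibria. In almost every instance, exponential weights induce a unique equilibrium whose welfare is at least $(1+\bar p)/(1+2\bar p)\ge 2/3$ of the optimum (Proposition 5). With equal weights, the tight guarantee is one half (Vetta (2002), KO).

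The positive results use widely separated weights to make proportional sharing imitate a ranking. In the project game, that device is KO's, as is the idea of building the ranking from an optimal assignment. Donaldson, Piacentino, and Yu (2026) use the geometric-tail estimate of our Lemma 1 to make pro rata debt payments follow a priority order. Rankings also appear as cost- and utility-sharing rules in Chen, Roughgarden, and Valiant (2010) and Marden and Wierman (2013).

Under a ranking, equilibrium play coincides with the greedy algorithm. For general submodular objectives, that algorithm achieves one half of the optimum in any order (Fisher, Nemhauser, and Wolsey (1978)) and strictly more in random order (Korula, Mirrokni, and Zadimoghaddam (2018)). We choose the order, as in Caragiannis and Rathi (2022). In one-to-one matching, every efficient outcome arises from some order (Abdulkadiroğlu and Sönmez (1998)). That is false once projects can be shared, but the trading cycles of Shapley and Scarf (1974) still help to bound the loss.

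Two constants remain undetermined. We locate the worst-case excess gain under general weights only within a factor of two, and we do not know whether two thirds is the best welfare guarantee.

Section 2 sets out the model and Section 3 the benchmark. Section 4 contains the impossibility results and Section 5 the guarantees. Section 6 considers richer rules, and Section 7 concludes. Proofs and a table of notation are in the Appendix.

## 2 Model

There are $n$ players and $m$ projects. Project $j$ has value $w_j>0$. Each player $i$ chooses one project $a_i$, and the profile $a$ is an *assignment*. A player $i$ who works on $j$ succeeds with probability $p_{ij}\in[0,1]$, independently of the others. An *instance* is a pair $(w,p)$, and $\bar p:=\max_{i,j}p_{ij}$.

A project yields its value if at least one player succeeds at it. Its failure probability and total welfare are

$$q_j(a):=\prod_{i:\,a_i=j}(1-p_{ij}),\qquad W(a):=\sum_j w_j\big(1-q_j(a)\big).$$

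An assignment is *optimal* if it maximizes $W$.

**Definition 1 (Sharing rules).** A *sharing rule* specifies, for each non-empty set $S$ of players, shares $f_i(S)\ge0$, $i\in S$, that sum to one. It is

1. *weighted* if $f_i(S)=z_i/\sum_{i'\in S}z_{i'}$ for some positive weights $z$;
2. a *ranking* if it gives everything to the highest member of $S$ in a fixed strict order;
3. *monotone* if $f_i(S)\le f_i(T)$ whenever $i\in T\subseteq S$.

In words, a rule is monotone if nobody benefits from an additional co-discoverer (cf. Sprumont (1990)). Weighted rules are the ones KO study. They are monotone, as are rankings and lotteries over monotone rules.

The players who succeed at project $j$ share a *prize* $w_j'>0$. If $S$ is the random set of players who succeed at $a_i$, then player $i$'s payoff is

$$u_i(a):=w'_{a_i}\,\mathbb E\big[f_i(S)\mathbf 1_{\{i\in S\}}\big].$$

Prizes equal values, $w'=w$, except in Proposition 2. The designer knows the instance when choosing the rule.

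**Definition 2 (Equilibrium).** For $\alpha\ge1$, an assignment $a$ is an *$\alpha$-equilibrium* if $u_i(j,a_{-i})\le\alpha\,u_i(a)$ for all $i$ and $j$. It is an *equilibrium* if this holds for $\alpha=1$.

KO's question is whether every instance has a weighted rule under which some optimal assignment is an equilibrium.

## 3 Benchmark Without Specialization

Here we explain why rankings work when players differ only in ability, and we set up the tools used below.

We build rankings from the top. Fix an assignment $a$ and suppose that some players have already been ranked. Define

$$r_j:=w_j\!\!\prod_{\substack{i\text{ ranked}\\ a_i=j}}\!\!(1-p_{ij}),\qquad F_j:=\!\!\prod_{\substack{i\text{ unranked}\\ a_i=j}}\!\!(1-p_{ij}),\qquad Q_i:=\!\!\prod_{\substack{i'\ne i\text{ unranked}\\ a_{i'}=a_i}}\!\!(1-p_{i'a_i}).$$

We call $r_j$ the *residual value* of project $j$. If player $i$ is ranked next, she earns $r_jp_{ij}$ on project $j$, whatever the lower-ranked players do. A project that maximizes this is a *favorite* of hers. Thus an assignment is an equilibrium under a ranking exactly when each player is at a favorite at the time she is ranked.

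**Definition 3 (Generic instances).** An instance is *generic* if each player has a unique favorite, whichever other players have been ranked and wherever they are assigned.

This excludes only solutions of finitely many non-trivial polynomial equations, so almost every instance is generic.

**Lemma 1 (Exponential weights).** *Fix a ranking and a base $s\in(0,1)$, and give the player in position $t$ the weight $s^t$. Every payoff is within $s\max_jw_j$ of its value under the ranking. If the instance is generic and $s$ is sufficiently small, then the two games have the same unique Nash equilibrium, pure or mixed.*

So we can work with rankings and convert them to weights afterward. The next lemma relates a player's payoff to her effect on welfare.

**Lemma 2 (Marginal contributions).** *Moving an unranked player $i$ to a project $j\ne a_i$ changes welfare by*

$$r_jp_{ij}F_j-r_{a_i}p_{ia_i}Q_i. \tag{1}$$

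*Moreover, if $Q$ is the smallest $Q_i$ among unranked players, then $F_j\ge(1-\bar p)Q$ for every $j$.*

Now suppose, as in KO's positive results, that $p_{ij}$ is the product of a player term and a project term, and let $a$ be optimal. At each stage, the unranked players have a common favorite $j$. If one of them is assigned to $j$, she can be ranked next. If none is, then $F_j=1$. Since (1) is non-positive at an optimum, every unranked player is then already at a favorite. Either way the ranking can be extended, so some ranking makes $a$ an equilibrium.

With specialization, there need not be anyone to rank next: At the optimum, every player may prefer another project.

## 4 Limits of Re-weighting

A designer who cannot find a suitable ranking might still hope to deter all deviations with intermediate weights. Our first result rules that out.

**Proposition 1 (Player weights fail).** *For every $\alpha\ge1$, there is an instance with two projects whose unique optimal assignment is not an $\alpha$-equilibrium under any monotone sharing rule. In particular, it is not one under any player weights.*

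This answers KO's question. The instance has one "veteran," who should work alone, and many "rookies," who should work together. To keep the rookies off the veteran's project, the rule must favor her in any tie with a rookie. But then she does well in ties on their project too, and she moves there.

The conclusion does not rest on special parameter values.

**Corollary 1 (Robustness).** *The conclusion of Proposition 1 holds on a non-empty open set of instances with all probabilities in $(0,1)$.*

The designer could respond by raising the prize on the veteran's project. The next result shows that the two instruments can fail together.

**Proposition 2 (Player and project weights fail).** *For every $\alpha\ge1$, there is an instance whose unique optimal assignment is not an $\alpha$-equilibrium under any player weights $z$ and any prizes $w'$.*

Here there is one veteran for each pair of rookies. Some veteran's project is therefore open both to the rookie with the most weight and to the rookie with the lowest payoff. Deterring the first requires giving that veteran a very large weight. Keeping her in place then requires a large prize, which attracts the second.

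**Two-project example.** We illustrate Proposition 1 for $\alpha=1$. There are one veteran and 143 rookies:

| | Project A | Project B |
|---|---|---|
| Value | $1$ | $4$ |
| Veteran's success probability | $1$ | $1/2$ |
| Each rookie's success probability | $1/2$ | $1/16$ |

The unique optimum puts the veteran on A and all rookies on B. With equal weights, a rookie earns less than $4/143$ there and would earn $1/4$ on A. With the veteran ranked first, she earns $1$ on A and would earn $2$ on B.

Intermediate rules fail too. Let $t_i$ be rookie $i$'s share when only she and the veteran succeed. She can earn $t_i/2$ on A, and the rookies together earn less than $4$ on B. They therefore stay only if $\sum_it_i<8$. But then the veteran, if she succeeds on B, concedes an expected share of less than $8/16$. She earns more than $4\cdot\frac12\cdot\frac12=1$ there, so she moves.

## 5 Approximate Efficiency and Exponential Weights

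We now ask what weights can guarantee. We first keep the optimal assignment and relax equilibrium. We then keep exact equilibrium and relax optimality.

The instances in Section 4 involve players who are certain, or almost certain, to succeed. That is necessary for the gains from deviating to be large.

**Proposition 3 (Approximate stability).** *Suppose $\bar p<1$. Every optimal assignment is a $\frac1{1-\bar p}$-equilibrium under some ranking. It is an $\alpha$-equilibrium under some exponential weights for every $\alpha>\frac1{1-\bar p}$.*

The ranking repeatedly selects the player whose unranked colleagues are most likely to succeed without her. She is the one who receives the most credit relative to her contribution, and no other project would overpay her by much more. When all individual successes are unlikely, the optimum is therefore almost an equilibrium, however specialized the players are.

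The bound is sharp for rankings and has the right order for weights.

**Proposition 4 (Tightness).** *Fix $p\in(0,1)$.*

1. *If $1\le\alpha<1+\frac{p}{1-p}$, there is an instance with $\bar p=p$ whose unique optimal assignment is not an $\alpha$-equilibrium under any ranking.*
2. *If $1\le\alpha<1+\frac{p}{2(1-p)}$, there is an instance with $\bar p=p$ whose unique optimal assignment is not an $\alpha$-equilibrium under any player weights.*

Thus, under the best weights, the worst-case proportional gain from deviating lies between one half and one times the odds $p/(1-p)$. In particular, no positive cap on success probabilities restores KO's theorem.

We turn to exact equilibria. Equal weights can lose half of welfare. For example, take $n$ players and $n$ projects, with all probabilities equal to one, one project worth $n+1$, and the rest worth $1$. Choosing the first project is strictly dominant, so welfare is $n+1$ instead of $2n$. The same happens, approximately, in nearby generic instances. Exponential weights do better.

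**Proposition 5 (Approximate efficiency).** *Given any assignment $a$, one can compute in polynomial time a ranking and an equilibrium $a'$ under it with*

$$W(a')\ \ge\ \frac{1+\bar p}{1+2\bar p}\,W(a)\ \ge\ \frac23\,W(a).$$

*Hence every generic instance has player weights under which the Nash equilibrium is unique and achieves at least the fraction $\frac{1+\bar p}{1+2\bar p}$ of optimal welfare.*

The proof sends players to their favorites, a few at a time. If some player is largely redundant where she is, moving her costs little. If nobody is, a group of players can exchange projects around a cycle, and each is then largely needed at the project she takes over.

## 6 Further Extensions

So far, the guarantees have used a single deterministic hierarchy. We consider two ways of relaxing that.

### 6.1 Random Rankings

Suppose the ranking is drawn from an announced distribution after players have chosen their projects. This rule is monotone, so Proposition 1 still applies. But randomization halves the excess gain in Proposition 3.

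**Proposition 6 (Random rankings).** *Suppose $\bar p<1$. Every optimal assignment is a $\big(1+\frac{\bar p}{2(1-\bar p)}\big)$-equilibrium under some lottery over rankings.*

By Proposition 4, lotteries are thus strictly better than rankings in the worst case, and at least as good as weights.

### 6.2 Project-Specific Rankings

Suppose each project has its own ranking. Then a standard marginal-contribution argument (cf. Marden and Wierman (2013)) makes any optimum an exact equilibrium. On each project, rank the assigned players above everyone else. A player who stays receives at least her marginal contribution. A player who moves receives exactly her marginal contribution at the new project, which is no larger by optimality.

## 7 Conclusion

Unequal credit can make research efficient when researchers differ only in ability. It cannot always do so when they specialize, even if project prizes are adjusted too. The reason is that a researcher's weight is the same on every project. The standing that protects her from entry on her own project also rewards her for entering others.

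A single hierarchy is still useful. It makes the optimum nearly stable when success is rare, and it raises the generic welfare guarantee from one half to at least two thirds.

## A Proofs

### A.1 Proof of Lemma 1 (Exponential weights)

The highest-ranked member of any set receives a share of at least $1/(1+s+s^2+\cdots)=1-s$. Hence each share is within $s$ of its value under the ranking, which gives the payoff bound.

In a generic instance, under the ranking, the first player's favorite is strictly dominant. Given her choice, the second player's favorite is strictly dominant, and so on. This argument uses finitely many strict inequalities, all of which persist for small $s$. Iterated elimination of strictly dominated strategies thus leaves the same single assignment in both games. ∎

### A.2 Proof of Lemma 2 (Marginal contributions)

Welfare equals $\sum_jw_j-\sum_jr_jF_j$. The move multiplies $F_j$ by $1-p_{ij}$ and changes $F_{a_i}$ from $(1-p_{ia_i})Q_i$ to $Q_i$. This gives (1).

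If project $j$ has an unranked player $i'$, then $F_j=(1-p_{i'j})Q_{i'}\ge(1-\bar p)Q$. Otherwise $F_j=1$. ∎

### A.3 Proof of Proposition 1 (Player weights fail)

**Instance.** Let $w_A=1$, $w_B=4\alpha$, and $p:=1/(16\alpha^2)$. The veteran, player $0$, succeeds with probability $1$ on A and $1/2$ on B. Each of $k$ rookies succeeds with probability $1/2$ on A and $p$ on B. Choose an integer $J$ with $(1-p)^J<1/2$, and then $k$ so large that

$$L:=4\alpha(1-p)^k<2^{-J}.$$

For $\alpha=1$, we can take $J=11$ and $k=143$.

**Optimality.** Let $a$ put the veteran on A and all rookies on B. Its loss, $\sum_jw_jq_j(a)$, equals $L$. Consider any other assignment, and let $d$ be the number of rookies it puts on A.

If the veteran is on A, then $d\ge1$ and the loss is $L/(1-p)^d>L$. If she is on B, the loss is

$$2^{-d}+\frac{L}{2(1-p)^d}.$$

The first term exceeds $L$ if $d\le J$, and the second does if $d\ge J$. So $a$ is the unique optimum.

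**Instability.** Suppose $a$ is an $\alpha$-equilibrium under a monotone rule $f$, and let $t_i:=f_i(\{0,i\})$. Rookie $i$ would earn $t_i/2$ on A. The rookies' payoffs at $a$ sum to $4\alpha-L$. Adding their equilibrium conditions gives $\sum_it_i/2<4\alpha^2$, that is,

$$p\sum_it_i<\tfrac12 .$$

Let $S$ be the random set of rookies who succeed on B. By monotonicity,

$$f_0(S\cup\{0\})=1-\sum_{i\in S}f_i(S\cup\{0\})\ \ge\ 1-\sum_{i\in S}t_i .$$

By moving to B, the veteran therefore earns at least $2\alpha\,(1-p\sum_it_i)>\alpha$. Her payoff at $a$ is $1$, a contradiction. ∎

### A.4 Proof of Corollary 1 (Robustness)

For a fixed set of players, the monotone rules form a compact set. With $a$ as above, the quantity $\max_{i,j}\,[u_i(j,a_{-i})-\alpha u_i(a)]$ is jointly continuous in the rule and the instance. Its minimum over monotone rules is thus continuous in the instance. That minimum is positive at the instance above, and hence nearby. Unique optimality of $a$ also persists nearby. Finally, every neighborhood of that instance contains a non-empty open set with all probabilities in $(0,1)$. ∎

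### A.5 Proof of Proposition 2 (Player and project weights fail)

We begin with two lemmas, which we also use for Proposition 4. Assume $\bar p<1$ and fix an assignment $a$. Define the *intensity* $x_{ij}:=-\ln(1-p_{ij})$, the *odds* $o_{ij}:=p_{ij}/(1-p_{ij})=e^{x_{ij}}-1$, and the *shadow price* $\lambda_j:=w_jq_j(a)$.

**Lemma A.1 (Certifying optimality).** *Let $\eta\in(0,1)$, and let $\mathscr S$ be a set of projects such that $\sum_{i:a_i\ne j}x_{ij}\le\eta$ for each $j\in\mathscr S$. Define*

$$c_i:=\begin{cases}(1-\eta)\,\lambda_{a_i}o_{ia_i}&\text{if }a_i\in\mathscr S,\\ \lambda_{a_i}x_{ia_i}&\text{otherwise.}\end{cases}$$

*If $\lambda_jx_{ij}<c_i$ for all $i$ and all $j\neq a_i$, then $a$ is the unique optimum.*

*Proof.* Take $a'\ne a$. Suppose the players who leave project $j$ have total intensity $\xi$ there, and those who enter have total intensity $y$. Welfare from $j$ changes by $\lambda_j(1-e^{\xi-y})$, which is at most $\lambda_j(y-\xi)$. If $j\in\mathscr S$, then $y\le\eta$, and we use instead

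$$1-e^{\xi-y}\le1-e^\xi(1-y)=y-(1-y)(e^\xi-1)\le y-(1-\eta)\sum_{i\text{ leaves }j}o_{ij}.$$

The last step holds because $e^\xi=\prod(1+o_{ij})\ge1+\sum o_{ij}$, where the product and sum are over the leavers. Summing over projects gives

$$W(a')-W(a)\le\sum_{i:\,a_i'\ne a_i}\big(\lambda_{a'_i}x_{ia'_i}-c_i\big)<0.\qquad∎$$

Now fix weights $z$. Among the players assigned to an occupied project $j$, let $M_j$ be the largest weight, $X_j$ the total intensity, and $Z_j$ the random total weight of those who succeed. An entrant of weight $\zeta>0$ who succeeds at $j$ has expected share

$$g_j(\zeta):=\mathbb E\left[\frac{\zeta}{\zeta+Z_j}\right].$$

Let $\gamma_i\in(0,1]$ be player $i$'s expected share at $a$, conditional on her success.

**Lemma A.2 (Entrants' shares).**

1. *$g_j(\zeta)\ge e^{-X_j}$ and $g_j(\zeta)\ge\zeta/(\zeta+X_jM_j)$.*
2. *If $\varepsilon\ge0$ and $\zeta\ge e^{-\varepsilon}\zeta'$, then $g_j(\zeta)\ge e^{-\varepsilon}g_j(\zeta')$.*
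3. *If $a_i=j$, then $g_j(z_i)\ge(1-p_{ij}/2)\,\gamma_i$.*

*Proof.* For statement 1, note that $\mathbb P[Z_j=0]=e^{-X_j}$. The second bound follows from Jensen's inequality and $\mathbb EZ_j\le X_jM_j$. Statement 2 holds for each realization of $Z_j$.

For statement 3, let $Z'$ be the total weight of the successful players on $j$ other than $i$. Then $\gamma_i=\mathbb E[z_i/(z_i+Z')]$, and

$$g_j(z_i)=(1-p_{ij})\gamma_i+p_{ij}\,\mathbb E\left[\frac{z_i}{2z_i+Z'}\right]\ge(1-p_{ij})\gamma_i+\frac{p_{ij}}2\gamma_i.\qquad∎$$

**Instance.** Let $X:=100\alpha^2$, and take an integer $k\ge16\alpha^2X(1+X)e^X$. The assignment $a$ and the probabilities are as follows.

- A project B, of value $e^X$, has $k$ rookies. Each has intensity $X/k$ there, and so success probability $p:=1-e^{-X/k}\le X/k$.
- For each two-element set $P$ of rookies, a project $A_P$ has one veteran. Her odds there are $2k/X$, so she fails with probability $\delta:=X/(X+2k)$. The project's value is $X/(k\delta)$.
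- Each veteran would succeed on B with probability $1/2$. Each rookie in $P$ would succeed on $A_P$ with probability $1/8$. All other probabilities are zero.

**Optimality.** The shadow prices are $1$ for B and $X/k$ for each $A_P$. Apply Lemma A.1 with $\eta=1/2$ and with $\mathscr S$ the set of all $A_P$. This is allowed because $2\ln(8/7)<1/2$. A veteran has $c_i=1>\ln2$, and a rookie has $c_i=X/k>(X/k)\ln(8/7)$. So $a$ is the unique optimum.

**Instability.** Suppose $a$ is an $\alpha$-equilibrium for some weights and prizes. Write $z_P$ for the weight of the veteran on $A_P$. Her equilibrium condition and that of a rookie $i\in P$ imply

$$\tfrac12w'_B\,g_B(z_P)\le\alpha w'_{A_P},\qquad \tfrac18w'_{A_P}\,g_{A_P}(z_i)\le\alpha w'_B\,p\gamma_i .$$

Multiplying them eliminates the prizes:

$$g_{A_P}(z_i)\,g_B(z_P)\le16\alpha^2p\gamma_i\qquad\text{for all }P\text{ and }i\in P. \tag{2}$$

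Choose $P$ to contain a rookie of largest weight and a rookie of smallest $\gamma_i$.

For the former, use $g_{A_P}(M_B)\ge M_B/(M_B+z_P)$, $g_B\ge e^{-X}$, and $p\gamma_i\le X/k$ in (2). This gives

$$\frac{M_B}{M_B+z_P}\le\frac{16\alpha^2Xe^X}{k}\le\frac1{1+X}.$$

Hence $z_P\ge XM_B$, and so $g_B(z_P)\ge1/2$ by Lemma A.2(1).

For the latter, $p\gamma_i\le1/k$, because the rookies' terms $p\gamma_i$ sum to $1-e^{-X}$. Since $g_{A_P}\ge\delta$, inequality (2) now gives $k\delta\le32\alpha^2$. But $k\ge X$ implies $k\delta\ge X/3>32\alpha^2$, a contradiction. ∎

### A.6 Proof of Proposition 3 (Approximate stability)

Let $a$ be optimal. At each stage, rank next an unranked player $i$ with the smallest $Q_i$. By optimality and Lemma 2, for every $j\ne a_i$,

$$r_{a_i}p_{ia_i}Q_i\ \ge\ r_jp_{ij}F_j\ \ge\ (1-\bar p)\,r_jp_{ij}Q_i .$$

Dividing by $Q_i>0$ proves the first statement.

For the second, apply Lemma 1 to this ranking. If a player's payoff under the ranking is positive, her $\alpha$-equilibrium conditions are strict and so persist for small $s$. If it is zero, the inequality above and $r_j>0$ imply that $p_{ij}=0$ for all $j$. Her conditions then hold under any rule. ∎

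### A.7 Proof of Proposition 4 (Tightness)

Let $x:=-\ln(1-p)$. Fix an integer $h\ge2$ and let $\varepsilon:=x/h$. We construct an instance whose unique optimum can be an $\alpha$-equilibrium

- under a ranking only if $\alpha\ge e^{x-3\varepsilon}$, and
- under weights only if $\alpha>e^{x-4\varepsilon}(1-p/2)$.

Since $e^x=1+\frac p{1-p}$ and $e^x(1-p/2)=1+\frac p{2(1-p)}$, taking $h$ large proves both statements.

**Instance.** We use three further parameters $k$, $\Lambda$, and $K$, chosen in that order. The integer $k$ depends only on $x$ and $h$, and is specified in the last step.

A *ladder* consists of projects $1,\ldots,H-1$, where $H:=k+h$. There are $K$ ladders and one common *hub*, which has index $H$ in each. For $j=1,\ldots,H$, set

$$X_j:=hx-\varepsilon\max\{0,j-k\},\qquad\lambda_j:=\Lambda^j,\qquad w_j:=\lambda_je^{X_j}.$$

The assignment $a$ puts $h$ players on each ladder project $j$, each with intensity $x_j:=X_j/h\in[x-\varepsilon,x]$. It puts $K$ players on the hub, one for each ladder, each with intensity $x_H:=X_H/K$. Write $p_j$ and $o_j$ for the corresponding probability and odds. The $\lambda_j$ are then the shadow prices at $a$. Note that $p_j=p$ for $j\le k$ and that $X_1-X_H=x$.

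A player on ladder project $j$ has a *move* to each later project of her ladder, including the hub. A hub player has a move to project $1$ of her own ladder. The success probability after a move from $j$ to $l$ is

$$\pi_{jl}:=e^{-\varepsilon}o_j\lambda_j/\lambda_l .$$

All other probabilities are zero.

**Optimality.** For $j<l$, we have $\pi_{jl}\to0$ as $\Lambda\to\infty$, independently of $K$. For fixed $\Lambda$, we have $\pi_{H1}\to0$ and $o_H/x_H\to1$ as $K\to\infty$. At most $hH$ players have a move to any given ladder project. We can therefore choose $\Lambda$, and then $K$, so that:

- all probabilities are at most $p$;
- the potential entrants to each ladder project have total intensity at most $\eta:=1-e^{-\varepsilon/2}$;
- $-\ln(1-\pi_{jl})<e^{\varepsilon/2}\pi_{jl}$ for every move, and $o_H\le e^{\varepsilon/2}x_H$.

Apply Lemma A.1 with $\mathscr S$ the set of ladder projects. Every $c_i$ is positive, and for a move by player $i$ from $j$ to $l$,

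$$\lambda_l\,\big(-\ln(1-\pi_{jl})\big)<e^{-\varepsilon/2}\lambda_jo_j\le c_i .$$

So $a$ is the unique optimum.

**Gains from moving.** Ignoring shares, a move multiplies a player's payoff by

$$\rho_{jl}:=\frac{w_l\pi_{jl}}{w_jp_j}=e^{X_l-X_j+x_j-\varepsilon},$$

where we used $o_j/p_j=e^{x_j}$. Call a move *tempting* if $l=j+1$, if $j<l\le k$, or if $(j,l)=(H,1)$. Every tempting move has $\rho_{jl}\ge e^{x-3\varepsilon}$. If $j<l\le k$, then $\rho_{jl}=e^{x-\varepsilon}$.

**Rankings.** Take the highest-ranked hub player together with the players on her ladder. The highest-ranked member of this group outranks everyone else on that ladder and on the hub. Her share upon success is thus one, both at $a$ and after any of her moves. She has a tempting move, so $\alpha\ge e^{x-3\varepsilon}$.

**Weights.** Suppose that $a$ is an $\alpha$-equilibrium under some weights, with $\alpha\le e^{x-4\varepsilon}(1-p/2)$. Restrict attention to the hub and the ladder of a heaviest hub player.

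We first show that the largest weights on projects $1,\ldots,k$ are comparable. For a tempting move from $j$ to $l$, the equilibrium condition of a heaviest player on $j$ gives $\rho_{jl}\,g_l(M_j)\le\alpha$. Hence $g_l(M_j)\le e^{-\varepsilon}$. By Lemma A.2(1) and $X_l\le hx$, it follows that $(e^\varepsilon-1)M_j\le hxM_l$. Since $e^\varepsilon-1\ge x/h$,

$$M_j\le h^2M_l\qquad\text{for every tempting move from }j\text{ to }l .$$

Any $j\le k$ can be reached from project $1$ by at most one tempting move. Project $1$ can be reached from $j$ by at most $h+2$ such moves, through $k,k+1,\ldots,H$. Using Lemma A.2(1) once more, we obtain, for all $j\le k$,

$$h^{-2}\le\frac{M_j}{M_1}\le h^{2(h+2)},\qquad\frac1{1+hx}\le g_j(M_j)\le1 .$$

The points $\big(\ln(M_j/M_1),\,\ln g_j(M_j)\big)$, $j\le k$, thus lie in a rectangle that depends only on $x$ and $h$. Choose $k$ larger than the number of squares of side $\varepsilon$ needed to cover it. Then the points of some $j<l\le k$ differ by at most $\varepsilon$ in each coordinate.

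Let $i$ be a heaviest player on $j$. By statements 2 and 3 of Lemma A.2,

$$g_l(M_j)\ \ge\ e^{-\varepsilon}g_l(M_l)\ \ge\ e^{-2\varepsilon}g_j(M_j)\ \ge\ e^{-2\varepsilon}(1-p/2)\,\gamma_i .$$

Moving to $l$ therefore multiplies her payoff by

$$\rho_{jl}\,\frac{g_l(M_j)}{\gamma_i}\ \ge\ e^{x-3\varepsilon}(1-p/2)\ >\ \alpha,$$

a contradiction. ∎

### A.8 Proof of Proposition 5 (Approximate efficiency)

Let $\theta:=\bar p/(1+\bar p)$. Start from $a$ with nobody ranked. In each round, we move some unranked players to favorites and rank them next. Ranked players never move again, so the final assignment $a'$ is an equilibrium under the final ranking.

At the start of a round, choose a favorite $b_i$ for each unranked player $i$. Let $v_i:=r_{b_i}p_{ib_i}$, so that $v_i\ge r_{a_i}p_{ia_i}$, where $a_i$ now denotes her current project. Let $Q$ be the smallest $Q_i$ among unranked players. Use the first of the following cases that applies.

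**Case 1: For some unranked $i$, either $b_i=a_i$ or $b_i$ has no unranked player.** Put $i$ on $b_i$ and rank her next. If she moves, then $F_{b_i}=1$, so (1) is non-negative. Welfare does not fall.

**Case 2: $Q\le1/(1+\bar p)$.** Take $i$ with $Q_i=Q$, move her to $b_i$, and rank her next. By Lemma 2, welfare falls by at most

$$v_iQ-v_i(1-\bar p)Q=\bar p\,Q\,v_i\le\theta v_i .$$

**Case 3: Otherwise.** Now $1-\theta<Q_i\le1$ for all unranked $i$. Choose one unranked representative from each project that has unranked players, and let the project point to its representative's favorite. As Case 1 does not apply, each such project points to a different such project. So there is a cycle of distinct projects $j_1,\ldots,j_d$, $d\ge2$, whose representatives $i_1,\ldots,i_d$ satisfy $b_{i_t}=j_{t+1}$, with indices modulo $d$.

Move each $i_t$ to $j_{t+1}$, and rank these players next in any order. Their destinations are distinct. Hence ranking one of them leaves the residual values of the others' destinations unchanged, and it raises no residual value. Each is therefore at a favorite when ranked, and earns $v_{i_t}$.

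On project $j_t$, player $i_{t-1}$ replaces player $i_t$. In terms of the quantities at the start of the round, welfare falls by

$$\sum_tQ_{i_t}\big(r_{j_t}p_{i_tj_t}-v_{i_{t-1}}\big)\ \le\ \sum_tQ_{i_t}\big(v_{i_t}-v_{i_{t-1}}\big)\ =\ \sum_t\big(Q_{i_t}-Q_{i_{t+1}}\big)v_{i_t}\ \le\ \theta\sum_tv_{i_t}.$$

**Adding up.** In every round, welfare falls by at most $\theta$ times the final payoffs of the players ranked in that round. The final payoffs sum to $W(a')$. For the initial assignment $a$, we thus have $W(a)-W(a')\le\theta W(a')$, which is the stated bound. There are at most $n$ rounds, each taking polynomial time.

For the last statement, start from an optimal assignment and apply Lemma 1. ∎

### A.9 Proof of Proposition 6 (Random rankings)

Let $a$ be optimal, and write $q_j:=q_j(a)$ and $o_i:=o_{ia_i}$. Lemma 2, applied with nobody ranked, gives

$$w_jq_jp_{ij}\le w_{a_i}q_{a_i}o_i\qquad\text{for }j\ne a_i. \tag{3}$$

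A player with $o_i=0$ therefore never succeeds anywhere, and we can ignore her.

List the players on each project in any order. Let $E_i$ be the product of $1+o_{i'}$ over the players $i'$ who precede $i$ on her project. The intervals $[E_i,E_i(1+o_i)]$ of the players on $j$ then tile $[1,1/q_j]$. Draw scores $T_i$ independently and uniformly from these intervals, and rank players by decreasing score.

On her own project, player $i$ is outranked by exactly those who follow her in the list. Since $1+o_{i'}=1/(1-p_{i'a_{i'}})$, her payoff is $w_{a_i}q_{a_i}o_iE_i$.

An entrant to $j$ who has score $T\ge1$ and succeeds has expected share

$$q_j\;\mathbb E\prod_{i':\,a_{i'}=j,\ T_{i'}<T}(1+o_{i'}).$$

If $T$ lies in the interval of a player $i'$ on $j$, the expectation equals

$$E_{i'}\left(1+o_{i'}\,\frac{T-E_{i'}}{E_{i'}o_{i'}}\right)=T .$$

If $T\ge1/q_j$, it equals $1/q_j\le T$. Player $i$'s payoff from moving to $j$ is therefore at most

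$$w_jp_{ij}q_j\,\mathbb ET_i=w_jq_jp_{ij}\,E_i\,(1+o_i/2).$$

By (3), this is at most $1+o_i/2$ times her payoff at $a$, and $o_i\le\bar p/(1-\bar p)$. ∎

## B Notations

| Notation | Meaning |
|---|---|
| $w_j$, $w_j'$ | Value and prize of project $j$ |
| $p_{ij}$, $\bar p$ | Success probability and its maximum |
| $q_j(a)$, $W(a)$ | Failure probability and welfare |
| $f_i(S)$, $z_i$, $u_i$ | Share, weight, and payoff of player $i$ |
| $r_j$ | Residual value, given the ranked players |
| $F_j$ | Probability that all unranked players on $j$ fail |
| $Q_i$ | Probability that all other unranked players on $a_i$ fail |
| *Used only in proofs* | |
| $x_{ij}$, $o_{ij}$, $\lambda_j$ | Intensity, odds, and shadow price |
| $X_j$, $M_j$ | Total intensity and largest weight on $j$ |
| $g_j(\zeta)$, $\gamma_i$ | Expected share upon success of an entrant and of an assigned player |
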